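\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,total={6in,8.6in}]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\def\cc{\mathbb C}
\def\rr{\mathbb R}
\def\oc{\overline{\mathbb C}}
\def\la{\lambda}
\def\id{\mathrm{id}}

\title{A short proof of the classification of rationally integrable dual
multibilliards and piecewise smooth projective billiards}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A projective billiard is a planar domain whose boundary carries a transversal
line field, which defines the law of reflection. A.~Glutsyuk classified the
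non-polygonal piecewise $C^4$-smooth projective billiards having an integral that
is rational and $0$-homogeneous in the velocity. He did so by classifying their
dual objects, the rationally integrable dual multibilliards. In particular, he
showed that for a billiard defined by a dual pencil of conics the minimal degree
of an integral is 2, 4 or 12. We give a short proof of the whole classification.
Like the original proof, it starts from the earlier classification for a single
curve. A degree count then finds all the integrals of one conic, and a single
Taylor coefficient excludes non-projective involutions at the vertices of all the
exotic multibilliards at once. We use neither the irreducibility of level curves
nor the explicit formulas for the exotic integrals.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Setting, brief description of the results and plan of the paper}

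Consider a connected domain $\Omega\subset\rr^2$ with piecewise $C^4$-smooth
boundary, and a transversal line field $\mathcal N$ on the smooth pieces of the
boundary. A particle moves in $\Omega$ with constant velocity $v$. At the boundary,
$v$ is transformed by the linear involution equal to $1$ on the tangent line and
to $-1$ on $\mathcal N$. This is a {\it projective billiard} in the sense of
S.~Tabachnikov \cite{tabpr}. It is {\it rationally $0$-homogeneously integrable}
if its flow has a non-constant first integral which, at each point of $\Omega$, is
a ratio of two homogeneous polynomials in $v$ of the same degree, bounded
uniformly in the point. The least such bound is the {\it degree} of the integral.

Projective duality leads to the following notion.

\begin{definition}[\cite{multi}]
A real (complex) {\it dual multibilliard} is a possibly infinite collection of
curves and points, called {\it vertices}, in $\mathbb{RP}^2$ ($\mathbb{CP}^2$). We
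assume that it contains at least one curve. The curves are connected, nonlinear
and $C^4$-smooth (holomorphic). Each curve and each vertex carries a {\it dual
billiard structure}:

-- for a curve, a non-trivial projective involution of each tangent line, fixing
the point of tangency;

-- for a vertex $A$, a non-trivial projective involution fixing $A$ of each line
from a non-empty open set of lines through $A$.

\noindent No regularity of these families is required. An {\it integral} is a real
(complex) rational function whose restriction to each of these lines is invariant
under the corresponding involution. The multibilliard is {\it rationally
integrable} if it has a non-constant integral.
\end{definition}

An integral does not constrain the involution of a line contained in its level
curve. So, as in \cite{multi}, structures are described up to a correction on
finitely many lines.

A.~Glutsyuk classified the rationally integrable dual billiards on one curve in
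\cite{grat}. Building on that, in \cite{multi} he classified the integrable
multibilliards and the integrable non-polygonal projective billiards. The latter
results are Theorems \ref{tcurves}, \ref{tpencil}, \ref{texotic} and \ref{tproj}
below, and our purpose is to give them a shorter proof. The one-curve theorem of
\cite{grat}, recalled in Subsection 1.2, is our starting point, as it is in
\cite{multi}; we do not reprove it. No result of \cite{multi} is used.
Multibilliards are treated in Section 2, and projective billiards in Section 3.

\subsection{Previous results: integrable dual billiards on a single curve}

A {\it standard chart} for a regular conic $\gamma$ is an affine chart $(z,w)$ in
which
$$\gamma=\{q=0\},\qquad q:=w-z^2 .$$
We identify $\gamma$ with $\oc$ by the coordinate $z$. The tangent line $L_t$ at
$t\in\cc$ is parametrized by $z=t+u$, $q=-u^2$. Every dual billiard structure on
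$\gamma$ has the form
\begin{equation}\label{sigma}
\sigma_t:L_t\to L_t,\qquad u\mapsto-\frac{u}{1+f(t)u}.
\end{equation}
The structure is {\it defined by a pencil} of conics containing $\gamma$ if each
$\sigma_t$ permutes the two points where $L_t$ meets any given conic of the
pencil.

\begin{theorem}[{\cite[Theorems 1.16, 1.18 and their addenda]{grat}}]\label{tone}
Let a real or complex dual billiard on one curve be rationally integrable. Then the
curve lies in a regular conic $\gamma$. The structure is either defined by a pencil
or {\bf exotic}. The latter means that in some standard chart it is given by
\eqref{sigma} with
\begin{equation}\label{fD}
f(z)=\sum_{\zeta\in\cc}\frac{D(\zeta)}{z-\zeta},
\end{equation}
where $D=\sum D(\zeta)[\zeta]$ is one of the divisors on $\oc$ listed in Table
\ref{tab1}. An exotic structure has an integral
\begin{equation}\label{R}
R=\frac{q^m}{F},\qquad F\in\cc[z,w],\quad \deg F\le 2m,\quad q\nmid F,
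\end{equation}
where $m\ge2$ is the least common denominator of the coefficients of $D$. In the
real case the pencil, the chart and $R$ are real.
\end{theorem}

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{l|l|c|l}
type & $D$ & $m$ & admissible vertices\\ \hline
2a1) & $(2-\frac2n)[0]+(2+\frac2n)[\infty]$, $n\ge3$ odd & $n$ & $[1:0:0]$\\
2a2) & $(2-\frac2n)[0]+(2+\frac2n)[\infty]$, $n\ge4$ even & $n/2$ & $[1:0:0]$\\
2b1) & $\frac32[0]+[1]+\frac32[\infty]$ & 2 & $(0,-1)$\\
2b2) & $\frac32[i]+\frac32[-i]+[\infty]$ & 2 & $[1:0:0]$\\
2c1) & $\frac43([1]+[\omega]+[\omega^2])$, $\omega=e^{2\pi i/3}$ & 3 &
 $(0,-\omega^j)$, $j=0,1,2$\\
2c2) & $\frac43([0]+[1]+[\infty])$ & 3 & $(0,-1)$, $(1,0)$, $[1:1:0]$\\
2d) & $\frac43[0]+[1]+\frac53[\infty]$ & 3 & none
\end{tabular}
\caption{Exotic structures; always $\deg D=4$. The last column belongs to Theorem
\ref{texotic}.}\label{tab1}
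\end{table}

A structure defined by a pencil also has an integral \eqref{R}, with $m=1$ and
$\{F=0\}$ another conic of the pencil. In this case $D$ denotes the divisor of the
four base points on $\gamma$. In all cases we call $R$ the {\it canonical
integral}, and its indeterminacy points the {\it base points}. They lie on
$\gamma$, and $\deg R=2m$.

\subsection{Main results: classification of dual multibilliards}

\begin{theorem}\label{tcurves}
In a rationally integrable real or complex multibilliard, either all the curves lie
in conics of one pencil and carry the structures defined by this pencil, or they
all lie in one conic and carry one and the same exotic structure.
\end{theorem}

A non-trivial projective involution of the plane fixes every line through a
certain point, its {\it center}, and every point of a certain line, its {\it axis}.
So it defines a dual billiard structure at its center. Let $S$ be a regular conic.
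For $A\notin S$, the {\it $S$-angular symmetry} is the involution with center $A$
whose axis is the polar of $A$. For $A\in S$, the {\it degenerate $S$-angular
symmetry} is the birational involution that preserves a generic line through $A$
and fixes both points where this line meets $S$.

\begin{definition}\label{dadm}
The {\it admissible vertices} of a pencil containing a regular conic are listed
below. Each is either {\it standard} or {\it skew}. In the real case,
admissibility refers to the complexification.

Case a): four distinct base points. Their permutations extend uniquely to
projective transformations. The three double transpositions, taken with their
centers, are the standard vertices. The six transpositions $(XY)$, taken with their
centers $K_{XY}$, are the skew vertices. The vertices $K_{XY}$ and $K_{XZ}$,
$Y\neq Z$, are called {\it neighbors}.

Cases b)--e): there is a multiple base point $E$. In a suitable chart $E=[0:1:0]$,
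and the pencil consists of the level curves of one of the functions
$$\la=\frac{w-p(z)}{s(z)}$$
in Table \ref{tab2} (see Subsection 2.3). That table lists the admissible vertices,
with $c,\beta\in\cc$, $\kappa\in\cc^*$ arbitrary and
$$J_c(z,w)=(z,\ 2p(z)+2cs(z)-w),\qquad
\tau_\kappa(z,w)=\Big(\frac{\kappa z}w,\frac{\kappa^2}w\Big).$$
Thus each skew vertex has a {\it parameter} $c$. The map $J_0$ is projective in
Cases b), c). Otherwise $J_c$ is the degenerate angular symmetry of the regular
conic $\{\la=c\}$.
\end{definition}

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{l|l|l|l|l|l}
pencil & $\la$ & vertex & involution & kind & in \cite{multi}\\ \hline
b) $(2,1,1)$ & $w/(z^2-1)$ & $[1:0:0]$ & $(-z,w)$ & standard & b1)\\
 & & $(0,0)$ & $(-z,-w)$ & skew, $c=0$ & b2)\\
 & & $E$ & $J_c$ & skew & b3), b4)\\ \hline
c) $(2,2)$ & $w/z^2$ & $[1:0:0]$ & $(-z,w)$ & standard & c1)\\
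 & & $(0,-\kappa)$ & $\tau_\kappa$ & standard & c1)\\
 & & $E$ & $J_c$ & skew & c2), c3)\\
 & & $(0,0)$ & $\tau_1J_c\tau_1$ & skew & c2), c3)\\ \hline
d) $(3,1)$ & $(w-z^2)/z$ & $E$ & $J_c$ & skew & d1)\\
 & & $[1:c:0]$ & $(-z,w-2cz)$ & skew & d2)\\ \hline
e) $(4)$ & $w-z^2$ & $E$ & $J_c$ & skew & e1)\\
 & & $[1:\beta:0]$ & $(\beta-z,w-2\beta z+\beta^2)$ & standard & e2)
\end{tabular}
\caption{Degenerate pencils, with the multiplicities of their base points.}
\label{tab2}
\end{table}

\begin{theorem}\label{tpencil}
Let all the curves of a real or complex multibilliard lie in conics of one pencil
and carry the structures defined by it. The multibilliard is rationally integrable
if and only if all its vertices are admissible and, in Cases b)--e), all its skew
vertices have the same parameter $c$. The minimal degree of a non-constant integral
is then

(i) two, if there are no skew vertices;

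(ii) twelve, if we are in Case a) and there are two neighbor skew vertices;

(iii) four otherwise.
\end{theorem}

\begin{remark}
The condition on $c$ is equivalent to Conditions 3)--5) in the definition of a
pencil type multibilliard in \cite[Subsection 1.4]{multi}. Indeed, it says that the
skew vertices form a subset of one of the following sets. In Case b): the pair b2),
b3), or a single vertex b4). In Case c): the two vertices c2), or the two vertices
c3) of one regular conic. In Case d): the vertices d1), d2) of one regular conic.
In Case e): a single vertex e1).
\end{remark}

\begin{theorem}\label{texotic}
Let all the curves of a real or complex multibilliard lie in one conic $\gamma$ and
carry one exotic structure. The multibilliard is rationally integrable if and only
if each of its vertices is listed in Table \ref{tab1} and carries the
$\gamma$-angular symmetry. In that case $R$ is an integral of minimal degree, equal
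to $2m$, with one exception: for type 2a2) with a vertex the minimal degree is
$4m$.
\end{theorem}

For type 2a2) the function $R$ written in \cite{grat} is odd in $z$, so in the
exceptional case $R^2$ is an integral of minimal degree.

\subsection{Application: piecewise smooth projective billiards}

The lines through a boundary point $x$ form a line $x^*$ in the dual plane. The
reflection at $x$ is a projective involution of $x^*$, whose fixed points are the
tangent line and $\mathcal N(x)$. Thus a boundary arc of non-zero curvature is dual
to a curve with a dual billiard structure, and a boundary segment is dual to a
vertex.

A {\it dual pencil} is the family of conics dual to those of a pencil. By duality
it defines a line field on each of its regular conics. Its standard and skew {\it
admissible lines} are the duals of the corresponding vertices.\footnote{The lines
labelled c3) and e2) in Subsection 1.5 of the arXiv version of \cite{multi} are
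called skew there. They are dual to standard vertices, and must be counted as
standard in the formula for the degree.} If the involution at the vertex is
projective with axis $\ell$, the field on the dual line consists of the lines
through the point $\ell^*$. If it is a degenerate $S$-angular symmetry, the field
consists of tangents to $S^*$. In Case a), for example, the conics are inscribed in
a complete quadrilateral, and the standard lines are its diagonals. A skew line
joins a vertex of the quadrilateral to the common point of the two diagonals
missing that vertex; its field is centered at the opposite vertex.

\begin{theorem}\label{tproj}
A projective billiard whose piecewise $C^4$-smooth boundary contains a nonlinear
arc is rationally $0$-homogeneously integrable if and only if one of the following
holds.

1) The nonlinear arcs lie in conics of one dual pencil and carry the line fields
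defined by it. The segments lie in admissible lines and carry their fields. In
Cases b)--e) all the skew lines that occur have the same parameter $c$.

2) Up to a projective transformation, the nonlinear arcs lie in
$C=\{x_2=x_1^2\}$, and the field on them has slope $2x_1+4/f(-x_1)$, where $f$ is
one of the exotic functions \eqref{fD}. Each segment carries the field of lines
through the pole of its line with respect to $C$, and this line is
\begin{center}
\begin{tabular}{ll}
$\{x_1=0\}$ & for types 2a1), 2a2), 2b2);\\
$\{x_2=1\}$ & for types 2b1), 2c1);\\
$\{x_2=1\}$, $\{x_2=-2x_1\}$ or $\{x_1=-\frac12\}$ & for type 2c2).
\end{tabular}
\end{center}
For type 2d) there are no segments.

In case 1) the minimal degree of an integral is 2 if no skew line occurs, 12 if two
neighbor skew lines occur, and 4 otherwise. In case 2) it is $2m$, except for type
2a2) with a segment, where it is $4m$.
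\end{theorem}

\subsection{Plan of the proof}

Step 1. The order along $\gamma$ of any integral is divisible by $m$. A degree count
then shows that all the integrals are rational functions of $R$, and that they form
an algebraically closed subfield of $\cc(z,w)$. Theorem \ref{tcurves} follows. This
step replaces the proof of irreducibility of the level curves in
\cite[Subsection 2.2]{multi}, which uses Newton diagrams and holonomy.

Step 2. On a line through a vertex, the second fixed point of the involution is the
center of mass of the zeros of the integral. This gives a rational formula for the
involution, in place of the analytic continuation in
\cite[Subsection 2.3]{multi}. By Step 1 the involution acts on $R$ by a M\"obius
transformation.

Step 3. For a pencil, the possible involutions are read off from the normal forms.

Step 4. For an exotic conic, a vertex lying on the conic would force $F|_\gamma$ to
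be an $m$-th power, which is impossible. This replaces the examination of each
exotic integral at each of its base points in \cite[Subsection 2.3]{multi}. The
admissible vertices are then the involutive symmetries of the divisor $D$.

\subsection{Historical remarks}

S.~Bolotin \cite{bolotin} studied billiards with polynomial integrals on surfaces
of constant curvature, using the moment vector and duality. His polynomial version
of the Birkhoff Conjecture was settled by M.~Bialy, A.~Mironov and Glutsyuk
\cite{bm,bm2,gl2}. The papers \cite{grat,multi} extend this work to projective
billiards. The geometry of the level curves of the exotic integrals is studied
further in \cite{exot}.

The closest work is \cite{multi}, which contains the only previous proof of the
classification known to us. From it we take the statements, the reduction by
duality, the idea of viewing a vertex as a birational involution, and the group $G$
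that governs the degree. The residues of $f$ already play a role in \cite{grat}.
Extracting a differential equation from the first odd Taylor coefficient of the
invariance relation is a method of Tabachnikov \cite{tab08} and of Bialy and
Mironov \cite{bm}; Lemma \ref{lorder} is an instance of it. Pad\'e approximation,
Newton's diameters and Cauchy interpolation, which we use in Propositions
\ref{pfield}, \ref{pvertex} and \ref{pmoment} respectively, are classical.

\section{Dual multibilliards. Proofs of Theorems \ref{tcurves}, \ref{tpencil},
\ref{texotic}}

\subsection{The integrals of one conic. Proof of Theorem \ref{tcurves}}

Fix a conic $\gamma$ with a structure from Theorem \ref{tone}, and a standard chart.
We work over $\cc$. The function $f$ is rational, so the invariance of a rational
function on $L_t$ is an algebraic condition on $t$. If it holds for infinitely many
$t$, it holds for all but finitely many. Hence a real or complex arc of $\gamma$
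has the same complex integrals as the whole conic, and they form a field.

A non-zero rational function can be written as
$$\Phi=q^k\big(\Phi_0(z)+O(q)\big),\qquad \Phi_0\in\cc(z)\setminus\{0\}.$$
We call $k$ its {\it order} along $\gamma$.

\begin{lemma}\label{lorder}
1) For every non-zero integral, $\Phi_0'=-kf\Phi_0$.

2) The level curves of $R$ other than $\{R=0\}$ cut out the divisor $mD$ on
$\gamma$. Formula \eqref{fD} holds in every standard chart.

3) The order of a non-zero integral is divisible by $m$. An integral of order zero
is constant on $\gamma$.
\end{lemma}

\begin{proof}
On a generic $L_t$ we have
$\Phi=(-u^2)^k(\Phi_0(t)+\Phi_0'(t)u+O(u^2))$. Substitute
$\sigma_t(u)=-u(1-f(t)u+O(u^2))$ and compare the coefficients of $u^{2k+1}$. We get
$\Phi_0'=-\Phi_0'-2kf\Phi_0$, which is 1).

For $\Phi=R$ this reads $mf=F_0'/F_0$, where $F_0(z)=F(z,z^2)$. So in any standard
chart the residues of $mf$ are the intersection multiplicities of $\gamma$ with the
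polar curve of $R$, or with any other level curve $\{R=\mathrm{const}\ne0\}$. In
the chart of Table \ref{tab1} this identifies the intersection divisor with $mD$ at
the finite points, and also at infinity, since both have degree $4m$. For a pencil
the two divisors agree by definition. This gives 2).

Finally, the residues of $kf=-\Phi_0'/\Phi_0$ are integers and $\deg D=4$. So $kD$
has integer coefficients, that is, $m\mid k$. If $k=0$, then $\Phi_0'=0$.
\end{proof}

\begin{proposition}\label{pfield}
For a rational function $\Phi$ the following are equivalent:
$$\text{(a) } \Phi \text{ is an integral;}\qquad
\text{(b) } \Phi\in\cc(R);\qquad \text{(c) } d\Phi\wedge dR=0.$$
\end{proposition}

\begin{proof}
(a)$\Rightarrow$(b). We may assume that $\Phi\ne0$ and, inverting $\Phi$ if needed,
that its order is non-negative. By Lemma \ref{lorder} the order equals $jm$ for
some $j$, and $\Phi/R^j$ is constant on $\gamma$. Subtracting a constant multiple
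of $R^j$ from $\Phi$ thus gives an integral of greater order, or zero. Repeating
this, for any $N$ we find a polynomial $H$ such that $\Phi-H(R)$ has order at least
$(2N+1)m$.

Choose a polynomial $b\neq0$ of degree at most $N$ such that $bH$ has no terms of
degrees $N+1,\dots,2N$. This is possible, as there are $N$ linear conditions on
$N+1$ coefficients. Let $a$ be the part of $bH$ of degree at most $N$. Then
$b(R)\Phi-a(R)$ has order at least $(2N+1)m$. It is a ratio of two forms of degree
$2mN+\deg\Phi$, and its numerator is divisible by $q^{(2N+1)m}$, which has degree
$4mN+2m$. For large $N$ the numerator must vanish, so $\Phi=a(R)/b(R)$.

(b)$\Rightarrow$(c) is clear.

(c)$\Rightarrow$(a). Near a generic point of $\gamma$, take the local coordinates
$z$ and
\begin{equation}\label{Y}
Y=q\,F^{-1/m},\qquad Y^m=R .
\end{equation}
On $L_t$ the ratio $(Y\circ\sigma_t)/Y$ is an $m$-th root of unity. It tends to $1$
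as $u\to0$, because $Y$ has a double zero at $u=0$. So $Y$ is $\sigma_t$-invariant.
By (c), $\Phi$ is locally a meromorphic function of $Y$ alone. Hence $\Phi$ is
invariant on $L_t$ for an open set of $t$.
\end{proof}

Note that $\deg\phi(R)=2m\deg\phi$ for $\phi\in\cc(\la)$, since distinct level
curves of $R$ have no common component.

\begin{proof}[Proof of Theorem \ref{tcurves}]
By Theorem \ref{tone} all the curves lie in conics. Take two of them, $\gamma_1$
and $\gamma_2$, with canonical integrals $R_j=q_j^{m_j}/F_j$ written in homogeneous
coordinates. By Proposition \ref{pfield}, a common non-constant integral is a
function of each $R_j$. So $dR_1\wedge dR_2=0$, and the same proposition gives
$\cc(R_1)=\cc(R_2)$. Thus $R_2$ is a M\"obius function of $R_1$, and $m_1=m_2=m$.
If $m=1$, the two pencils coincide.

Let $m\ge2$. The form $q_2^m$ is a linear combination of $q_1^m$ and $F_1$, so
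$(q_1/q_2)^m\in\cc(R_1)$. By (c)$\Rightarrow$(a), $q_1/q_2$ is an integral for
$\gamma_1$. Its order along $\gamma_1$ cannot be $1$, by Lemma \ref{lorder}. Hence
$\gamma_1=\gamma_2$. The two structures have the common integral $R_1$, which
determines $f$ by Lemma \ref{lorder}, 1). So they coincide.
\end{proof}

\subsection{Involutions at the vertices and the degree of the integral}

From now on all the curves of the multibilliard have the same field of integrals
$\cc(R)$. This holds under the hypotheses of Theorems \ref{tpencil} and
\ref{texotic}.

\begin{proposition}\label{pvertex}
Let $A$ be a vertex of a rationally integrable multibilliard. The involutions at
$A$ are the restrictions of one birational involution $\sigma_A$ of the plane, and
\begin{equation}\label{gA}
R\circ\sigma_A=g_A(R),\qquad g_A\in PGL_2(\cc),\quad g_A^2=\id .
\end{equation}
If $A$ is not a base point, then $\sigma_A$ is projective. In the real case
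$\sigma_A$ and $g_A$ are real.
\end{proposition}

\begin{proof}
Choose an affine chart $(x,y)$ in which $A=[0:1:0]$. The involutions at $A$ have the
form $y\mapsto2h(x)-y$ on infinitely many lines $x=\mathrm{const}$. Let
$\Psi=\phi(R)$ be a non-constant integral. It depends on $y$, since $R$ does. After
adding a generic constant to $\Psi$, its numerator is
$$P=p_0(x)y^d+p_1(x)y^{d-1}+\dots,\qquad d\ge1,\quad p_0\neq0 .$$
On all but finitely many of our lines, the finite zeros of $\Psi$ are the $d$ roots
of $P$. They are symmetric about $h(x)$, so
$$h(x)=-\frac{p_1(x)}{d\,p_0(x)} .$$
Therefore $\sigma_A(x,y)=(x,2h(x)-y)$ is a birational involution, real in the real
case, and $\Psi\circ\sigma_A=\Psi$. It follows that
$d(R\circ\sigma_A)\wedge dR=0$. By Proposition \ref{pfield},
$R\circ\sigma_A=g_A(R)$ for a rational function $g_A$, and $\sigma_A^2=\id$ gives
$g_A^2=\id$. If $R$ and $\sigma_A$ are real, so is $g_A$.

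If $A$ is not a base point, a generic level curve of $\Psi$ misses $A$. Then $d$ is
the total degree of $P$, so $p_0$ is constant and $\deg p_1\le1$. Hence $\sigma_A$
is projective.
\end{proof}

\begin{corollary}\label{cgroup}
Suppose that each vertex $A$ carries a birational involution satisfying \eqref{gA},
and let $G$ be the group generated by all the $g_A$. The multibilliard is
rationally integrable if and only if $G$ is finite. The minimal degree of a
non-constant integral is then $2m|G|$.
\end{corollary}

\begin{proof}
The integrals are the functions $\phi(R)$ with $G$-invariant $\phi$. A non-constant
$\phi$ is preserved by at most $\deg\phi$ M\"obius transformations. Conversely, if
$G$ is finite, take a real $\mu$ outside the orbit of $\infty$. Then
$\phi=\prod_{g\in G}(g-\mu)$ is $G$-invariant of degree $|G|$, and it is real in
the real case.
\end{proof}

\subsection{Pencil case. Proof of Theorem \ref{tpencil}}

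Here $m=1$, and we may replace $R$ by any parameter $\la$ of the pencil.

\medskip
\noindent{\bf Normal forms.} Suppose that the pencil has a multiple base point. Put
it at $E=[0:1:0]$, and take the common tangent there as the line at infinity. The
conics are then $w=p(z)+\la s(z)$, with $\deg p,\deg s\le2$ and $s\ne0$. If
$\deg s=2$, we shift $\la$ to make $p$ linear, absorb $p$ into $w$, and normalize
$s$ to $z^2-1$ or $z^2$. If $\deg s\le1$, then $\deg p=2$, and we normalize $s$ to
$z$ or $1$, and $p$ to $z^2$. These are the four pencils of Table \ref{tab2}.

Substitution in that table shows that standard vertices preserve $\la$, while a
skew vertex with parameter $c$ acts by $\la\mapsto2c-\la$. In Case a) the listed
involutions obviously preserve the pencil. So all the admissible vertices satisfy
\eqref{gA}. We now show that every vertex $A$ of an integrable multibilliard is
admissible.

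\medskip
\noindent{\bf Vertices at base points.} Let $A$ be a base point. On a generic line
$\ell$ through $A$ the function $\la$ has degree one, so $g_A\neq\id$. The value of
$\la|_\ell$ at $A$ is a fixed point of $g_A$, and hence does not depend on $\ell$.
The corresponding conic meets a generic $\ell$ doubly at $A$, so it is singular at
$A$. Thus $A$ is a multiple base point. Up to conjugation by $\tau_1$ in Case c),
we have $A=E$. The value in question is then $\infty$, so $g_A(\la)=2c-\la$ for
some $c$. Since $\la|_\ell$ is injective, $\sigma_A=J_c$.

\medskip
\noindent{\bf Other vertices.} Now $\sigma_A$ is a projective involution preserving
the pencil, by Proposition \ref{pvertex}. In Case a) it permutes the base points, so
it is one of the nine listed involutions. In Case c) it may exchange the two base
points, together with their tangents; then it is some $\tau_\kappa$. Otherwise it
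preserves $E$ and the line at infinity, so
$$\sigma_A(z,w)=(\alpha z+\beta,\ \delta w+\mu z+\nu),\qquad\alpha,\delta=\pm1 .$$
In Case b) it preserves the pair $(\pm1,0)$. In Case c) it preserves the origin and
the tangent $\{w=0\}$. In both cases it equals $(\pm z,\pm w)$. In Cases d), e) all
the regular conics have the form $w=z^2+\dots$, so $\delta=\alpha^2=1$. Then
$\alpha=-1$, since an involution is not unipotent. In Case d) the origin is fixed,
which gives d2). In Case e) $\sigma_A$ adds a constant to $w-z^2$. The constant is
zero because $\sigma_A^2=\id$, which gives e2).

\medskip
\noindent{\bf The group.} It remains to apply Corollary \ref{cgroup}. In Cases
b)--e) the group $G$ is generated by maps $\la\mapsto2c-\la$. Two distinct such maps
compose to a non-trivial translation. So $G$ is finite exactly when all the $c$
agree, and then $|G|$ is $2$ or $1$, according to whether there is a skew vertex.

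In Case a), a M\"obius transformation of the pencil is determined by its action on
the three singular conics. So $S_4$ acts through its quotient $S_3$. Double
transpositions act trivially, and transpositions act as transpositions. Two
transpositions have distinct images exactly when they are neighbors. Thus $|G|$
equals $1$, $6$, $2$ in cases (i), (ii), (iii) respectively. Theorem \ref{tpencil}
is proved.

\subsection{Exotic case. Proof of Theorem \ref{texotic}}

Here $m\geq2$. In the next two lemmas $A$ is a vertex of a rationally integrable
multibilliard, and we write $\sigma=\sigma_A$, $g=g_A$.

\begin{lemma}\label{lzero}
One has $g(0)=0$.
\end{lemma}

\begin{proof}
Suppose not. Replacing $R$ by a M\"obius function of it with the same zeros, we may
assume that $g(0)=\infty$. Then $g(\la)=\kappa/\la$ with $\kappa\ne0$. We use the
chart $(x,y)$ from the proof of Proposition \ref{pvertex}. Let $Q(x,y)$ be the
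equation of $\gamma$, and set $\Phi=Q/(Q\circ\sigma)$.

Restrict to a generic line $x=\mathrm{const}$. At the point $A$, where $y=\infty$,
the value of $R$ is fixed by $g$. So it is a finite non-zero constant, independent
of $x$. The zeros of $R$ on the line are therefore those of $Q^m$. Its poles are
their images under $\sigma$, that is, the zeros of $(Q\circ\sigma)^m$. The value of
$\Phi$ at $A$ is $\pm1$, also independent of $x$. Hence $R=\mathrm{const}\cdot
\Phi^m$ on the whole plane. By Proposition \ref{pfield}, $\Phi$ is an integral for
$\gamma$. It has order $1$, contrary to Lemma \ref{lorder}.
\end{proof}

\begin{lemma}\label{loff}
The vertex $A$ does not lie on $\gamma$.
\end{lemma}

\begin{proof}
Suppose that $A\in\gamma$, and choose a standard chart with $A=[0:1:0]$. By Lemma
\ref{lzero}, $\sigma$ fixes the finite point of $\gamma$ on a generic line
$z=\mathrm{const}$. So in the coordinates $(z,q)$ it is the map $q\mapsto-q$. Since
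$g$ is an involution or the identity and fixes $0$, we have
$(1/R)\circ\sigma=\pm1/R+\mathrm{const}$. Write
$$\frac1R=F_0(z)q^{-m}+F_1(z)q^{1-m}+\dots,\qquad F_0\ne0 .$$
Both displayed powers of $q$ are negative, and $\sigma$ multiplies them by opposite
signs. Hence $F_1=0$.

Put $\alpha=F_0^{1/m}$ near a generic point of $\gamma$; then $\alpha'=f\alpha$ by
Lemma \ref{lorder}. Since $F_1=0$, the $\sigma_t$-invariant function \eqref{Y}
satisfies $1/Y=\alpha(z)/q+O(q)$. On $L_t$ this gives
$$-\frac1Y=\frac{\alpha(t+u)}{u^2}+O(u^2)
=\alpha(t)\Big(\frac1{u^2}+\frac{f(t)}u\Big)
+\frac{\alpha''(t)}2+\frac{\alpha'''(t)}6\,u+O(u^2).$$
The expression in parentheses is invariant, because $\sigma_t$ sends $1/u$ to
$-1/u-f(t)$. So the remaining part, which is holomorphic at $u=0$, is invariant
too. As $\sigma_t'(0)=-1$, its linear term vanishes. Thus $\alpha'''\equiv0$, and
$\alpha$ is a polynomial. Then $f=\alpha'/\alpha$ has integer residues, so $D$ has
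integer coefficients and $m=1$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{texotic}]
Let $A$ be a vertex of an integrable multibilliard. By Lemma \ref{loff} it is not a
base point, so $\sigma_A$ is projective. By Lemma \ref{lzero}, $\sigma_A$ preserves
$\gamma$, so it is the $\gamma$-angular symmetry. It permutes the other level
curves of $R$, and hence preserves $D$ by Lemma \ref{lorder}, 2).

The $\gamma$-angular symmetries correspond bijectively to the involutions of
$\gamma\simeq\oc$, and those preserving $D$ are read off from Table \ref{tab1}. For
types 2a) the two coefficients of $D$ differ, so the involution is $z\mapsto-z$,
with center $[1:0:0]$. For the other types $D$ is supported at three points. The
involution must exchange two of them with equal coefficients and fix the third. Its
center is then the intersection of the chord through the first two points with the
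tangent at the third. There is one such involution for types 2b), there are three
for types 2c), and there is none for type 2d). Their centers form the last column
of the table.

Conversely, let $\sigma$ be a $\gamma$-angular symmetry preserving $D$. Choose a
standard chart in which $\sigma(z,w)=(-z,w)$. The origin can be either of the two
fixed points of $\sigma$ on $\gamma$; we take one in the support of $D$. By
\eqref{fD} the function $f$ is odd, so $\sigma$ conjugates $\sigma_t$ to
$\sigma_{-t}$. Hence $R\circ\sigma$ is an integral for $\gamma$. By Proposition
\ref{pfield} it equals $g(R)$, where $g^2=\id$, and clearly $g(0)=0$. This means
that
$$F(-z,w)=\varepsilon F(z,w)+\nu q^m,\qquad\varepsilon=\pm1,\quad\nu\in\cc .$$
Restricting to $\gamma$, where $F$ vanishes at the origin to order $mD(0)$, we get
$\varepsilon=(-1)^{mD(0)}$. If $\varepsilon=1$, then setting $z=0$ gives $\nu=0$.
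So $g=\id$ exactly when $mD(0)$ is even.

By Table \ref{tab1}, $mD(0)$ equals $2n\pm2$ for type 2a1), $n\pm1$ for type 2a2),
$2$ for types 2b) and $4$ for types 2c). It is odd only for type 2a2), which has
just one admissible vertex. Thus $|G|=2$ for type 2a2) with a vertex, and $G$ is
trivial in all the other cases. Corollary \ref{cgroup} completes the proof.
\end{proof}

\section{Projective billiards. Proof of Theorem \ref{tproj}}

The line through $x=(x_1,x_2)$ with direction $v$ has homogeneous coordinates
$M=(x_1,x_2,1)\times(v_1,v_2,0)$ in the dual plane. The following fact is known
\cite{bolotin,grat}; we include a proof for completeness.

\begin{proposition}\label{pmoment}
Every rational $0$-homogeneous integral $\Psi$ of degree $d$ has the form
$\Phi(M)$, where $\Phi$ is a rational function of degree $d$ on the dual plane.
\end{proposition}

\begin{proof}
Inside a disk in $\Omega$, the value of $\Psi$ depends only on the line of motion.
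Take two parallel segments in the disk, with affine parameters $s$ and $t$. Then
$(s,t)$ are affine coordinates of the line joining the corresponding points, and
$\Psi(s,t)$ is rational of degree at most $d$ in each variable separately.

Fix generic $t_0,\dots,t_{2d}$. The $2d+1$ linear equations
$a(s,t_j)=\Psi(s,t_j)\,b(s,t_j)$ have a non-zero solution $a,b\in\rr(s)[t]$ of
degrees at most $d$ in $t$, and necessarily $b\ne0$. For all but finitely many $s$,
the numerator of $a(s,\cdot)-\Psi(s,\cdot)b(s,\cdot)$ has degree at most $2d$ and
has $2d+1$ zeros, so it vanishes. Hence $\Psi$ equals $\Phi:=a/b$ on an open set of
lines.

If $\Psi=\Phi$ on infinitely many lines through a point $x$, then this holds on all
of them, since both sides are rational in the direction. So the equality spreads to
the whole disk, and then along chains of disks to $\Omega$. The degree of $\Phi$ is
the maximal degree of its restriction to a line $x^*$, $x\in\Omega$, which is $d$.
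\end{proof}

\begin{proof}[Proof of Theorem \ref{tproj}]
The vector $M$ is constant along free motion. So $\Phi(M)$ is an integral of the
flow exactly when, for every boundary point $x$, the restriction of $\Phi$ to $x^*$
is invariant under the reflection at $x$.

Suppose that such a non-constant $\Phi$ exists. In a nonlinear smooth piece of the
boundary, take a maximal subarc of non-zero curvature. Its dual curve is
$C^4$-smooth, being locally the graph of the Legendre transform of a $C^4$ function
with non-zero second derivative. By Theorem \ref{tone} the subarc lies in a regular
conic. The curvature of a conic does not vanish, so the subarc is the whole piece.

We may therefore assume that the boundary consists of conical arcs and segments. It
then has a dual multibilliard. By Proposition \ref{pmoment}, the billiard and the
multibilliard have the same integrals, with the same degrees. So Theorems
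\ref{tcurves}, \ref{tpencil} and \ref{texotic} apply, and case 1) is the dual of
Theorem \ref{tpencil}.

To write case 2) in coordinates, let the point $(z,w)$ correspond to the line
$$x_2+2zx_1+w=0 .$$
Then $\gamma$ is dual to $C$, and the point $(x_1,x_1^2)$ is dual to $L_t$ with
$t=-x_1$. The second fixed point of $\sigma_t$ is $u=-2/f(t)$. It corresponds to a
line of slope $-2(t+u)=2x_1+4/f(-x_1)$. The real admissible vertices $[1:0:0]$,
$(0,-1)$, $(1,0)$, $[1:1:0]$ correspond to the lines $\{x_1=0\}$, $\{x_2=1\}$,
$\{x_2=-2x_1\}$, $\{x_1=-\frac12\}$ respectively. The axis of a $\gamma$-angular
symmetry is the polar of its center. So the field on each of these lines is
centered at its pole with respect to $C$.
\end{proof}

\end{document}
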